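# Global amplitude death in Mackey–Glass networks with delayed feedback and digitized coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of Mackey–Glass systems joined by delayed positive feedback. We prove that, in a window of coupling strengths, every positive solution converges to the steady state, whatever the size, topology and coupling delays of the network. For analog coupling the width of this window is of exact order $\tau^{-2}$, where $\tau$ is the scaled inherent delay. Periodic sampling rescales it by an explicit factor, which can be smaller or larger than one. If all sampling schedules are allowed, the width is asymptotic to $e^{-\tau}/\Lambda$, where $\Lambda=(c-1)\ln(2-2/c)$ and $c$ is the Hill exponent. The global criterion behind this formula is valid for every $\tau$, and it agrees with the local threshold up to a factor $1+O(e^{-\tau})$. Quantization keeps a locally stable steady state for every $\tau$, but destroys global convergence at strong coupling.

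## 1. Introduction

Coupling can bring oscillating time-delay systems to rest, an effect called amplitude death (AD). To rely on it in practice, one needs the steady state to be reached from all initial conditions. It should also survive changes in the wiring, the transmission delays and the way signals are digitized.

Mitra, Ambika and Banerjee [1] studied a ring of chaotic Mackey–Glass (MG) systems [2] with delayed positive feedback. For two systems they located the AD region by solving the characteristic equation numerically. Their simulations showed a smaller region under digitized coupling, and they interpreted digitization as an additional coupling delay.

The linear theory of AD is well developed. Höfener, Sethia and Gross [3] obtained the bifurcation curves for degree-homogeneous networks of delay oscillators. Other work treats topology-independent design [4], master stability islands [5] and directed graphs with unequal delays [6]. Konishi, Le and Hara [7] found that a digital connection can help to stabilize a steady state. All of these results concern small perturbations.

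Global criteria exist for scalar delay equations [8] and for population models [9, 10]. Those known to us require either a weak nonlinearity or a short inherent delay, so they do not cover the quenching of chaotic units.

In this paper we prove global AD for the model of [1] and for its extension to arbitrary networks. Let $b$ be the decay rate, $\epsilon$ the coupling strength and $\tau_s$ the inherent delay. Put $\beta=1-\epsilon/b$, $\tau=b\tau_s$ and $\kappa=c-1$. AD occurs on all networks in a window of small $\beta$, whose width behaves as follows when $\tau\to\infty$.

| Coupling | Local AD | Global AD |
|---|---|---|
| Analog, all constant delays | $\mu_*/\tau^2$ | between $2c/(\kappa\tau)^2$ and $\mu_*/\tau^2$ |
| Sampled, fixed period and phase | $V\mu_*/\tau^2$ | between $2cV/(\kappa\tau)^2$ and $V\mu_*/\tau^2$ |
| All sampling schedules | $e^{-\tau}/\Lambda$ | $e^{-\tau}/\Lambda$ |

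The constants $V$ and $\mu_*$ are given in (5) and (6). The local analog entry can also be extracted from characteristic equations such as those of [1, 3]. To our knowledge the other entries are new. They show that sampling is not equivalent to extra delay. For $e^{-\tau}\ll\beta\ll\tau^{-2}$, no choice of constant delays prevents global AD, yet periodic sampling can destabilize the steady state.

Our entropy estimate is in the spirit of the energy arguments for the nonlocal Fisher–KPP equation [11, 12]. Our comparison of upper and lower limits follows the Wright–Yorke method, as used in [8].

Section 2 describes the model. Section 3 treats analog and periodically sampled coupling, Section 4 arbitrary sampling, and Section 5 quantization. Section 6 summarizes the results.

## 2. Model

We consider $N$ systems

$$\dot x_i=\frac{a\,x_i(t-\tau_s)}{1+x_i(t-\tau_s)^c}-bx_i+\epsilon\sum_jC_{ij}\,x_j(\rho_{ij}(t)),$$

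with $a>b>\epsilon>0$ and $c>2$. A *network* is an irreducible nonnegative matrix $C$ with unit row sums. The ring of [1] has $C_{i,i-1}=1$, with indices modulo $N$.

A *schedule* is a family of measurable reading times $\rho_{ij}(t)\le t$ with $t-\rho_{ij}(t)$ bounded. Analog coupling has $\rho_{ij}(t)=t-\tau_0$. The sampling scheme of [1], with period $h$, has $\rho_{ij}(t)=h\lfloor t/h\rfloor-\tau_0$. Variable delays, asynchronous sampling and bounded packet loss are also included.

From now on we measure all times in units of $1/b$, and $x_i$ in units of the equilibrium $(a/(b-\epsilon)-1)^{1/c}$. The equations become

$$\dot x_i=-x_i+(1-\beta)y_i+\beta g(x_i(t-\tau)),\qquad y_i(t)=\sum_jC_{ij}x_j(\rho_{ij}(t)),\tag{1}$$

where

$$g(x)=\frac{x}{\eta+(1-\eta)x^c},\qquad \eta=\frac{b\beta}{a}<\beta .$$

The equilibrium is now $x_i\equiv1$, and we write

$$k=-\beta g'(1)=\beta(\kappa-c\eta).$$

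The denominator of $g$ lies between $1$ and $x^c$. Hence

$$\min(x,x^{-\kappa})<g(x)<\max(x,x^{-\kappa})\qquad(x>0,\ x\neq1).\tag{2}$$

Initial functions are continuous and strictly positive. If $M_1>\max g$ and $0<m_1\le M_1^{-\kappa}$, then $g$ maps $[m_1,M_1]$ into itself, by (2). Variation of constants writes $x_i(t)$ as a convex combination of earlier values of $x$ and $g(x)$, so this interval is invariant. Every solution therefore stays in a compact subset of $(0,\infty)$ and is Lipschitz for $t\ge0$.

*Local AD* means that the equilibrium is asymptotically stable. *Global AD* means that it also attracts every solution. For a class of schedules, let $\beta_{\rm loc}$ be the largest number such that local AD holds for all $0<\beta<\beta_{\rm loc}$, all networks and all schedules in the class. Define $\beta_{\rm glob}\le\beta_{\rm loc}$ in the same way.

For autonomous and periodic equations we use the principle of linearized stability [14, 15]. The equilibrium is exponentially stable if all characteristic (Floquet) exponents have negative real part, and it is unstable if one has positive real part.

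## 3. Amplitude death with analog and periodically sampled coupling

Fix a sampling period $h>0$ and a phase $0\le\sigma<h$. Put $\mathbb G=h\mathbb Z$, and consider the class of schedules

$$\rho_{ij}(t)=h\lfloor t/h\rfloor+\sigma-d_{ij},\qquad d_{ij}\in\mathbb G,\quad d_{ij}\ge\sigma .$$

Thus the coupling delays are congruent to $-\sigma$ modulo $h$ and are otherwise arbitrary. We include analog coupling as the case $h=\sigma=0$, with $\mathbb G=\mathbb R$ and $\rho_{ij}(t)=t-d_{ij}$.

For $u\ge0$ let $[u]=h\lceil(u-\sigma)/h\rceil$, with $[u]=u$ if $h=0$. Then $[u]\ge0$, $|[u]-u|\le h$, and

$$\rho_{ij}(t-u)=t-d_{ij}-[u]\qquad(t\in\sigma+\mathbb G).\tag{3}$$

Let $T,T_0,T_1,\dots$ be independent exponential random variables of mean one. Put $\xi=[T]$, $V=\operatorname{Var}\xi$ and $\chi(\omega)=\mathbb Ee^{-\mathrm i\omega\xi}$. Frequencies range over $|\omega|\le\pi/h$, or over $\mathbb R$ if $h=0$. The variable $\xi$ is either exponential or a lattice variable of span $h$, so for some $c_0>0$

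$$1-|\chi(\omega)|^2=V\omega^2+O(\omega^4),\qquad 1-|\chi(\omega)|^2\ge c_0\min(\omega^2,1).\tag{4}$$

For analog coupling $V=1$. For $h>0$ we have $\Pr(\xi\ge jh)=e^{-\sigma-(j-1)h}$ for $j\ge1$, which gives

$$V=\frac{h^2e^{-\sigma}(1+e^{-h}-e^{-\sigma})}{(1-e^{-h})^2}.\tag{5}$$

Finally, let

$$\mu_*=\min_{\theta:\ \kappa\cos\theta<-1}\ \frac{\theta^2}{2(-1-\kappa\cos\theta)}.\tag{6}$$

We have $-1-\kappa\cos\theta\le\frac12(\kappa-1)(1-\cos\theta)\le\frac14(\kappa-1)\theta^2$. Together with the choice $\theta=\pi$, this gives

$$\frac{2c}{\kappa^2}<\frac2{\kappa-1}\le\mu_*\le\frac{\pi^2}{2(\kappa-1)}.\tag{7}$$

**Theorem 1.** *Fix $a/b$, $c$, $h$ and $\sigma$. As $\tau\to\infty$,*

$$\Big(\frac{2c}{\kappa^2}-o(1)\Big)\frac V{\tau^2}\ \le\ \beta_{\rm glob}\ \le\ \beta_{\rm loc}=(\mu_*+o(1))\frac V{\tau^2}.$$

*The instability that determines $\beta_{\rm loc}$ occurs on all sufficiently long rings, for any common coupling delay in the class.*

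For $c=10$, taking $\theta=2.55$ gives $\mu_*<0.503$, while $2c/\kappa^2=20/81$. The two constants then differ by a factor less than $2.04$.

As $\sigma$ varies, $V$ ranges from $(h/2)^2/\sinh^2(h/2)<1$ to $(h/2)^2\coth^2(h/2)>1$. Sampling can therefore shrink or enlarge the global window by an arbitrarily large factor.

In the proof, the constants $K,K_0,K_1,\dots$ and those in $O(\cdot)$ are independent of $\beta$, $\tau$, the network, the $d_{ij}$ and the solution. The value of $K$ may change from line to line.

### Stability analysis: small perturbations

Take a solution of the linearized equation with $v(t+s)=e^{\lambda s}v(t)$ for $s\in\mathbb G$, where $\operatorname{Re}\lambda\ge0$. Let $y$ be its coupling input. Since $v$ is bounded in the past,

$$v_i(t)=\mathbb E\big[(1-\beta)y_i(t-T)-k\,v_i(t-\tau-T)\big].$$

For small $\beta$ we have $|k|<1$, so we may iterate this identity. By (3),

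$$v_i(\sigma)=H(\lambda)\sum_jC_{ij}e^{-\lambda d_{ij}}v_j(\sigma),\qquad H(\lambda)=(1-\beta)\sum_{n\ge0}(-k)^n\,\mathbb Ee^{-\lambda[n\tau+T_0+\dots+T_n]}.\tag{8}$$

The vector $v(\sigma)$ determines $y$, and hence $v$. So $\lambda$ is an exponent exactly when (8) has a nonzero solution.

The function $H$ is bounded and analytic in the right half-plane, and continuous up to the boundary. If $\sup_\omega|H(\mathrm i\omega)|<1$, then $|H|<1$ on the closed half-plane. Taking the maximum over $i$ in (8) gives $v(\sigma)=0$, so every network is stable.

Suppose instead that $\sup_\omega|H(\mathrm i\omega)|>1$ and $\tau>h$, and take a ring with $d_{ij}=d$. The function $H(\lambda)e^{-\lambda d}$ has modulus above one somewhere in the open right half-plane, and below one for large real $\lambda$. Its image is open and connected, so it contains an arc of the unit circle. For all large $N$ this arc contains an $N$th root of unity $\zeta$. Then $v_j(\sigma)=\zeta^j$ gives a growing rotating wave.

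It remains to estimate $H$. Uniformly in $\omega$ we have $|H(\mathrm i\omega)|\le|\chi(\omega)|+O(\beta)$. By (4), $1-|H|^2\ge\beta$ outside a range $|\omega|\le K\sqrt\beta$. Inside that range,

$$H(\mathrm i\omega)=(1-\beta)\chi(\omega)-\kappa\beta e^{-\mathrm i\omega\tau}+O(\beta^{3/2}).$$

With $\theta=\omega\tau$ and $\mu=\beta\tau^2/V$, it follows that

$$\frac{1-|H(\mathrm i\omega)|^2}{\beta}=\frac{\theta^2}{\mu}+2(1+\kappa\cos\theta)+O(\sqrt\beta).$$

If $\mu\le\mu_1<\mu_*$, the right side is bounded below by a positive constant for large $\tau$. If $\mu>\mu_*$ is fixed, it is negative at the minimizer in (6) for large $\tau$. This proves the assertions about $\beta_{\rm loc}$.

### Stability analysis: arbitrary initial states

Fix $0<\mu_0<2c/\kappa^2$. We prove global AD whenever $\beta\tau^2\le\mu_0V$ and $\tau$ is sufficiently large.

Given a solution, let $\Omega$ be the set of locally uniform limits of its translates by times $s_n\in\mathbb G$ with $s_n\to\infty$. This set is nonempty, compact and invariant under $\mathbb G$. Its elements solve (1) on all of $\mathbb R$, with values in a compact subset of $(0,\infty)$.

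Write $u^s(t)=u(t-s)$. For $x\in\Omega$ define

$$Pu=\mathbb E\,u^{\xi},\qquad (Ru)_i=\sum_jC_{ij}u_j^{\,d_{ij}},\qquad G=\mathbb E\,g(x^{\tau+T}).$$

The averaging operators $P$ and $R$ commute. By variation of constants and (3), for every $s\ge0$ we have, on $\sigma+\mathbb G$,

$$x^s=(1-\beta)R\,\mathbb E\,x^{[s+T]}+\beta G^s.\tag{9}$$

In particular $x=(1-\beta)RPx+\beta G$. Iterating,

$$x=\beta\sum_{n\ge0}(1-\beta)^nR^nP^nG,\qquad x\ge(1-\beta)^nR^nP^nx .\tag{10}$$

Let $S_n$ be a sum of $n$ independent copies of $\xi$. Then

$$d_{\rm TV}(S_n,S_n+s)\le K|s|/\sqrt n\qquad(s\in\mathbb G,\ n\ge1).\tag{11}$$

For $h=0$ this holds because the gamma density is unimodal with maximum $O(n^{-1/2})$. For $h>0$, each summand is with fixed positive probability a fair choice between $h$ and $2h$. Condition on which summands are of this kind, say $n'$ of them, and on the values of the others. Then $S_n/h$ is a shifted symmetric binomial variable, which is unimodal with largest atom $O((n'+1)^{-1/2})$. Averaging over $n'$ gives (11).

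Let $\ell$ be the largest element of $\mathbb G$ not exceeding $\tau$.

**Step 1: uniform bounds.** Fix $x\in\Omega$ and let $m=\inf_{i,t}x_i(t)>0$. Since $\dot x_i\ge-x_i$,

$$x_i(t-u)\le e^ux_i(t)\qquad(u\ge0).\tag{12}$$

Hence $x_i(t)\le2e^hm$ for some $i$ and some $t\in\sigma+\mathbb G$.

Because $\beta\tau^2\le\mu_0V$, we can choose $K_0\ge1$ so that the bound (11) with $s=\ell$ is at most $1/4$ for all $n\ge K_0/\beta$. For $K_0/\beta\le n\le2K_0/\beta$, the inequality in (10) gives

$$\mathbb E\,x_J(t-D-S_n)=(R^nP^nx)_i(t)\le K_1m .$$

Here $J$ and $D$ are the endpoint and total delay of an $n$-step walk from $i$ with transition matrix $C$. They are independent of $S_n$.

By Markov's inequality, $x_J(t-D-S_n)\le2K_1m$ with probability at least $1/2$. By (11), $x_J(t-D-S_n-\ell)\le2K_1m$ with probability at least $1/4$. If this happens and also $T\le1$, then (12) gives

$$x_J(t-D-S_n-\tau-T)\in[m,K_2m],\qquad K_2=2e^{h+1}K_1 .$$

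On that interval $g\ge m/(\eta+(K_2m)^c)$. The weights $\beta(1-\beta)^n$ of these indices $n$ have sum at least $1/K$. The series in (10) therefore yields

$$2e^hm\ge x_i(t)\ge\frac{m}{K(\eta+(K_2m)^c)} .$$

Since $\eta\to0$, we obtain $m\ge m_0$ for a constant $m_0\in(0,1)$.

By variation of constants, $M=\sup_{i,t}x_i(t)$ satisfies $M\le\max_{[m,M]}g$. By (2) this forces $M\le m_0^{-\kappa}$. All values of $x$ thus lie in the fixed interval $[m_0,m_0^{-\kappa}]$, on which

$$|g(u)-u^{-\kappa}|\le K\beta|u-1|,\qquad |g'(u)|\le K.\tag{13}$$

**Step 2: slow variation.** By the Krylov–Bogolyubov theorem, $\Omega$ carries a $\mathbb G$-invariant probability measure $\nu$. Let $\pi$ be the positive probability vector with $\pi C=\pi$. For quantities $u$ formed from $x$, such as $x^s$ or $G$, put

$$\langle u\rangle=\sum_i\pi_i\int_\Omega u_i(\sigma)\,d\nu,\qquad\|u\|_2=\langle u^2\rangle^{1/2},\qquad\|u\|_\infty=\sup_{\Omega,\,i}|u_i(\sigma)|.$$

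The operators $P$ and $R$, and the shifts by $\mathbb G$, preserve $\langle\cdot\rangle$ and do not increase either norm. We claim that

$$\|x^s-x\|_p\le K\sqrt\beta\,(1+s)\,\|x-1\|_p\qquad(s\ge0,\ p=2,\infty).\tag{14}$$

Let $U_p=\sup_s\|x^s-1\|_p$. By invariance the supremum may be restricted to $0\le s\le h$. By (13), $\|G^s-1\|_p\le KU_p$ for all $s$.

For $0\le s\in\mathbb G$, subtract $1$ from both sides of the series in (10) and apply (11). This gives

$$\|x^s-x\|_p\le K\beta U_p\Big(1+s\sum_{n\ge1}\frac{(1-\beta)^n}{\sqrt n}\Big)\le K\sqrt\beta\,(1+s)U_p .$$

For general $s\ge0$, subtract from (9) its case $s=0$. Since $[s+T]-[T]$ belongs to $\mathbb G$ and lies between $0$ and $s+h$, the same bound follows. In particular $U_p\le\|x-1\|_p+K\sqrt\beta\,U_p$. So $U_p\le2\|x-1\|_p$ for large $\tau$, which proves (14).

**Step 3: an upper bound on the dissipation.** Put

$$\Phi(u)=u+\frac{u^{-\kappa}}{\kappa},\qquad\psi(u)=u^{-\kappa/2},\qquad U=\|x-1\|_2,\qquad\mathcal D=\langle P\Phi(x)-\Phi(Px)\rangle .$$

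The function $\Phi$ is convex, so Jensen's inequality gives $\langle\Phi(RPx)\rangle\le\langle\Phi(Px)\rangle$. Using convexity again and then (9),

$$\mathcal D\le\langle\Phi(x)-\Phi(RPx)\rangle\le\langle\Phi'(x)(x-RPx)\rangle=\frac\beta{1-\beta}\langle\Phi'(x)(G-x)\rangle .$$

Let $\tilde x(t)=x(t-\ell)$. By (13) and (14), $\|G-\tilde x^{-\kappa}\|_2\le K\sqrt\beta\,U$. Also $\|\Phi'(x)\|_2\le KU$ and $\|G-x\|_2\le KU$. Since $c=\kappa+1$, expanding both sides verifies the identity

$$\Phi'(x)(\tilde x^{-\kappa}-x)=\delta^2-w^2,\qquad\delta=\psi(x)-\psi(\tilde x),\qquad w=x^{1/2}-x^{-c/2}\psi(\tilde x).$$

Consequently

$$\mathcal D\le\beta\big(\|\delta\|_2^2-\|w\|_2^2\big)+K\beta^{3/2}U^2.\tag{15}$$

Moreover $w-x^{-c/2}\delta=x^{1/2}(1-x^{-c})$. By Step 1 this implies

$$U^2\le K\big(\|\delta\|_2^2+\|w\|_2^2\big).\tag{16}$$

**Step 4: a lower bound on the dissipation.** Let $\Delta=x^\xi-x$. Taking means and variances over $\xi$, Taylor's formula gives

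$$P\Phi(x)-\Phi(Px)=\tfrac12\Phi''(x)\operatorname{Var}\Delta+O(\mathbb E|\Delta|^3),$$

$$P(\psi(x)^2)-(P\psi(x))^2=\psi'(x)^2\operatorname{Var}\Delta+O(\mathbb E|\Delta|^3).$$

We have $\frac12\Phi''=(2c/\kappa^2)\psi'^2$. By (14),

$$\langle\mathbb E|\Delta|^3\rangle\le\mathbb E\big(\|\Delta\|_\infty\|\Delta\|_2^2\big)\le K\beta^{3/2}U^2 .$$

Let $\Sigma$ be the $\pi$-weighted sum of the spectral measures of the stationary processes $\psi(x_i(t))$, $t\in\sigma+\mathbb G$. Then

$$\mathcal D\ge\frac{2c}{\kappa^2}\int(1-|\chi|^2)\,d\Sigma-K\beta^{3/2}U^2,\qquad\|\delta\|_2^2=\int4\sin^2\frac{\omega\ell}2\,d\Sigma .$$

Apply the first part of (4) for $|\omega|\le\tau^{-1/2}$ and the second part elsewhere. For large $\tau$ this gives

$$4\sin^2\frac{\omega\ell}{2}\le\min(\omega^2\tau^2,4)\le\Big(1+\frac K\tau\Big)\frac{\tau^2}V\,(1-|\chi(\omega)|^2).$$

Since $V/\tau^2\ge\beta/\mu_0$, comparison with (15) yields

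$$\Big(\frac{2c}{\kappa^2\mu_0(1+K/\tau)}-1\Big)\|\delta\|_2^2+\|w\|_2^2\le K\sqrt\beta\,U^2 .$$

The bracket is bounded below by a positive constant for large $\tau$. By (16), $U^2\le K\sqrt\beta\,U^2$, and so $U=0$.

By (14) and invariance, $\nu$ is concentrated on the constant solution $1$, which therefore belongs to $\Omega$. The original solution thus enters every neighbourhood of the equilibrium at times in $\mathbb G$. The equilibrium is asymptotically stable, because $\mu_0<\mu_*$ by (7). Hence the solution converges to it. ∎

## 4. Amplitude death with arbitrary sampling

We now allow every schedule. Recall that $\Lambda=\kappa\ln(2\kappa/c)$.

**Theorem 2.**

*(a) For every $\tau\ge0$, global AD holds on every network and for every schedule if*

$$\beta e^{\tau}\Lambda\le1.\tag{17}$$

*(b) Suppose that $\tau\ge\ln2$, $0<k<1$ and*

$$2\exp\Big(-\frac{e^{-\tau}}k\Big)>1+\frac k{1+k}+\frac\beta{k(1-\beta)}.\tag{18}$$

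*Then for every sufficiently large $h$ there is a delay $\tau_0$ such that the schedule $h\lfloor t/h\rfloor-\tau_0$ makes the equilibrium unstable on every network.*

*(c) For the class of all schedules, with $a/b$ and $c$ fixed and $\tau\to\infty$,*

$$\frac{e^{-\tau}}\Lambda\le\beta_{\rm glob}\le\beta_{\rm loc}\le\frac{e^{-\tau}}\Lambda\big(1+O(e^{-\tau})\big).$$

Consider the chaotic units of [1], with $a=2$, $b=1$, $c=10$ and $\tau_s=2$. Part (a) gives global AD for $0.9745\le\epsilon<1$. At $\epsilon=0.95$, the value used in [1] to display AD, we have $k=0.4375$, and the two sides of (18) are about $1.468$ and $1.425$. Sampling alone can therefore destroy that state.

### Stability analysis: arbitrary initial states

The sharp constant comes from the following inequality.

**Lemma.** *Let $0<m<1<M$, with $m<M^{-1/\kappa}$ and $M>m^{-1/\kappa}$. Put*

$$I_+=\int_m^{M^{-1/\kappa}}\frac{\kappa u^{-c}}{M-u}\,du,\qquad I_-=\int_{m^{-1/\kappa}}^M\frac{\kappa u^{-c}}{u-m}\,du .$$

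*Then $\min(I_+,I_-)<\Lambda$.*

*Proof.* Write $m=e^{-A}$, $M=e^B$ and $r=B/A$, so that $1/\kappa<r<\kappa$. Let $L(t)=(\kappa+\frac12)t-\frac12$, which is positive and increasing for $t\ge1/\kappa$.

Substitute $u=e^{-Bt}$ in $I_+$, and note that

$$M-u=2e^{B(1-t)/2}\sinh\tfrac{B(1+t)}2>e^{B(1-t)/2}B(1+t).$$

Treat $I_-$ in the same way with $u=e^{At}$. We obtain

$$I_+<\kappa\int_{1/\kappa}^{1/r}\frac{e^{BL(t)}}{1+t}\,dt,\qquad I_-<\kappa\int_{1/\kappa}^{r}\frac{e^{-AL(t)}}{1+t}\,dt.\tag{19}$$

For $0<s<\kappa$ define

$$W(s)=s(s+1)\int_{1/\kappa}^{1/s}\frac{L(t)}{1+t}\,dt=\int_{s/\kappa}^1\Big(\big(\kappa+\tfrac12\big)u-\frac s2\Big)\frac{s+1}{s+u}\,du .$$

In the last integral both factors are positive and nonincreasing in $s$, and the domain shrinks as $s$ grows. So $W$ is decreasing. Put $\gamma=1/W(1)$ and

$$\Psi(s)=\int_{1/\kappa}^{1/s}\frac{e^{\gamma(s-1)L(t)}}{1+t}\,dt .$$

Differentiation shows that $\Psi'(s)$ is a positive multiple of

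$$\gamma s(s+1)\int_{1/\kappa}^{1/s}\frac{L(t)}{1+t}\,e^{-\gamma(s-1)(L(1/s)-L(t))}\,dt-1 .$$

For $s\ge1$ this is at most $\gamma W(s)-1\le0$. For $s\le1$ it is at least $\gamma W(s)-1\ge0$. Hence $\Psi\le\Psi(1)=\Lambda/\kappa$.

If $B\le\gamma(r-1)$, then (19) gives $I_+<\kappa\Psi(r)\le\Lambda$. Otherwise $-A=-B/r<\gamma(1/r-1)$, and (19) gives $I_-<\kappa\Psi(1/r)\le\Lambda$. ∎

*Proof of Theorem 2(a).* Fix the network, the schedule and an invariant interval $[m_1,M_1]$ as in Section 2. Define

$$M=\lim_{t_0\to\infty}\sup x_i(t),\qquad m=\lim_{t_0\to\infty}\inf x_i(t),$$

where the supremum and infimum run over all $i$, all $t\ge t_0$ and all solutions starting in that interval. The equilibrium is one of these solutions, so $0<m\le1\le M$.

Suppose that $M>1$. Choose solutions, components and times $t_n\to\infty$ along which the value tends to $M$, and translate by $t_n$. The Arzelà–Ascoli theorem gives a Lipschitz limit $X:\mathbb R\to[m,M]$ with $X(0)=M$ and, almost everywhere,

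$$\dot X\le-X+(1-\beta)M+\beta g(X(t-\tau)).\tag{20}$$

Put $z=M-X$ and $F(w)=\big(\max(M-w,m)^{-\kappa}-M\big)_+$. The function $F$ is bounded, nondecreasing and zero near $w=0$. By (2) and (20),

$$\dot z+z\ge-\beta F(z(t-\tau)).$$

Multiply by $e^t$ and integrate over $[-s,0]$. Since $z(0)=0$,

$$z(-s)\le Ze^s\quad(s\ge0),\qquad Z=\beta\int_0^\infty e^{-u}F(z(-u-\tau))\,du.\tag{21}$$

If $Z=0$, then $X\equiv M$ in the past, and (20) gives $g(M)\ge M$. This contradicts (2), so $Z>0$. Insert the bound on $z$ into the definition of $Z$, and substitute $w=Ze^{u+\tau}$:

$$Z\le\beta\int_0^\infty e^{-u}F(Ze^{u+\tau})\,du\le\beta e^\tau Z\int_0^\infty\frac{F(w)}{w^2}\,dw .$$

In particular $F\not\equiv0$, which means $m<M^{-1/\kappa}$. Integration by parts shows that the last integral equals $I_+$. Thus

$$M>1\ \Longrightarrow\ m<M^{-1/\kappa}\ \text{ and }\ \beta e^\tau I_+\ge1 .$$

If $m<1$, take instead a limit with $X(0)=m$. It satisfies the reverse of (20), with $m$ in place of $M$. With $z=X-m$ and $F(w)=\big(m-\min(m+w,M)^{-\kappa}\big)_+$, inequality (2) again leads to (21). Here $Z>0$ because $g(m)>m$. The same steps give

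$$m<1\ \Longrightarrow\ M>m^{-1/\kappa}\ \text{ and }\ \beta e^\tau I_-\ge1 .$$

If $m<M$, one of these implications applies, and its conclusion triggers the other. Then (17) gives $\min(I_+,I_-)\ge\Lambda$, contradicting the Lemma. Hence $m=M=1$.

All solutions starting in $[m_1,M_1]$ therefore converge to $1$ uniformly. Together with continuous dependence on finite time intervals, this also gives stability. Every initial function lies in such an interval, so AD is global. ∎

### Nature of the instability

*Proof of Theorem 2(b).* Take $0<\sigma<h$ and $\tau_0=2h-\sigma$. On every network, synchronous perturbations obey

$$\dot v=-v-kv(t-\tau)+(1-\beta)\,v\big((n-2)h+\sigma\big),\qquad nh\le t<(n+1)h.\tag{22}$$

Let $Y$ be the step response, defined by $Y=0$ for $t\le0$ and $\dot Y=-Y-kY(t-\tau)+1$ for $t>0$. Since $0<k<1$, it tends exponentially to $1/(1+k)$. For real $\zeta\le-1$, the function

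$$v_\zeta(t)=\sum_{n\in\mathbb Z}\zeta^n\big(Y(t-nh)-Y(t-(n+1)h)\big)$$

is the response to the input that equals $\zeta^n$ on $[nh,(n+1)h)$. It satisfies $v_\zeta(t+h)=\zeta v_\zeta(t)$. So it solves (22) exactly when

$$(1-\beta)v_\zeta(\sigma)=\zeta^2.$$

The left side is continuous and bounded on $\zeta\le-1$. Hence there is a Floquet multiplier $\zeta<-1$ as soon as $(1-\beta)v_{-1}(\sigma)>1$.

Choose $\sigma=\tau+s$ with $s=e^{-\tau}/k$. Condition (18) forces $s<\ln2\le\tau$. The method of steps then gives

$$Y(\sigma)=1-e^{-\tau-s}-k\big(1-(1+s)e^{-s}\big)=1-k+ke^{-s}.$$

As $h\to\infty$, we have $v_{-1}(\sigma)\to2Y(\sigma)-1/(1+k)$. This limit exceeds $1/(1-\beta)$ precisely when (18) holds. ∎

The growing mode is synchronous across the network and changes sign from one sampling interval to the next. In particular it is present for the two systems studied in [1].

*Proof of Theorem 2(c).* The lower bound is part (a). For the upper bound take $\beta=e^{-\tau}(1+Ke^{-\tau})/\Lambda$. The right side of (18) is $c/\kappa+O(e^{-\tau})$. The left side is

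$$\frac c\kappa\Big(1+\frac\Lambda\kappa Ke^{-\tau}\Big)+O(e^{-\tau}).$$

The implied constants are independent of $K$ once $\tau$ is large in terms of $K$. So (18) holds for a large fixed $K$ and all large $\tau$. ∎

## 5. Multi-stability with quantized coupling

Following [1], we now replace each transmitted value $x_j(\rho_{ij}(t))$ in (1) by $Q(x_j(\rho_{ij}(t)))$, where $Q(x)=q\lfloor x/q\rfloor$. A quantizer does not register small deviations, a fact familiar from control theory [16]. Here this has opposite effects on local and global AD.

**Theorem 3.** *Let $k<1$, and let $n\ge1$ be the largest integer strictly below $(1+k)/(k+\beta)$. There is $q_0>0$, independent of $\tau$, the network and the schedule, such that for $0<q<q_0$ the system has at least $n$ exponentially stable homogeneous equilibria.*

*If $k+2\beta<1$, then $n\ge2$, so no equilibrium attracts all solutions. In that case, periodic sampling with $\tau_0=h$ and $h$ sufficiently large also produces an exponentially stable nonconstant solution of period $2h$.*

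*Proof.* We have $k+\beta=\beta c(1-\eta)>0$. Hence $|k|<1$, and $\vartheta=(k+\beta)/(1+k)$ lies in $(0,1)$.

Choose a closed interval $\mathcal J$ centred at $1$ on which $\beta|g'|\le k'<1$. For inputs $y(t)$ close enough to $1$, the equation

$$\dot x=-x+(1-\beta)y(t)+\beta g(x(t-\tau))\tag{23}$$

leaves $\mathcal J$ invariant. The difference $u$ of two solutions in $\mathcal J$ with the same input satisfies $\frac{d}{dt}|u|\le-|u|+k'|u(t-\tau)|$. It therefore decays at the rate $\alpha>0$ given by $\alpha+k'e^{\alpha\tau}=1$.

For constant $y$ near $1$, the implicit function theorem gives an equilibrium $\bar x(y)$ of (23) with

$$\bar x(y)-y=\vartheta(1-y)+O((1-y)^2).$$

The $n$ largest multiples $y$ of $q$ strictly below $1$ satisfy $0<1-y\le nq$. Since $n\vartheta<1$, for small $q$ each of them has $y<\bar x(y)<y+q$. So $Q\equiv y$ near $\bar x(y)$. There the network decouples into copies of (23), and $x_i\equiv\bar x(y)$ is an exponentially stable equilibrium.

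Now let $n\ge2$, and let $y_0$, $y_1$ be two of these levels. Drive (23) with $y_{j\bmod2}$ on $[jh,(j+1)h)$. The variation-of-constants map is a contraction on $2h$-periodic functions with values in $\mathcal J$, so there is a periodic solution $x$.

As $h\to\infty$, the value $x((j+1)h)$ tends to $\bar x(y_{j\bmod2})$. For large $h$ it therefore lies strictly inside the quantization cell of $y_{j\bmod2}$. With $\tau_0=h$, this is the sample transmitted during $[(j+2)h,(j+3)h)$, so it reproduces the assumed input. Hence $x_i=x$ solves the network equations. Nearby solutions transmit the same levels, and so converge to it exponentially. ∎

For $a=2$, $b=1$ and $c=10$ we have $k=\beta(9-5\beta)$. Fine quantization thus gives a locally stable steady state for $0.882\le\epsilon<1$, however long the inherent delay. It rules out global AD for $0.905\le\epsilon<1$.

## 6. Conclusion

We have proved that delayed positive feedback quenches networks of MG systems from every positive initial state. This replaces the local, numerically located AD region of [1] by conditions valid for every network size and every coupling delay.

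The window of AD has width of order $\tau^{-2}$ for analog coupling and $V\tau^{-2}$ for periodic sampling. Under arbitrary sampling, the explicit condition

$$\Big(1-\frac\epsilon b\Big)\,e^{b\tau_s}\,(c-1)\ln\Big(2-\frac2c\Big)\le1$$

guarantees global AD, and the constant $1$ on its right side cannot be increased. Quantization makes local AD independent of the inherent delay, but creates competing attractors.

Theorem 1 is asymptotic in $\tau$, and it determines the global window only up to a constant factor, which is below $2.04$ for $c=10$. Whether the global constant there equals $\mu_*$ remains open.
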